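\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\spex}{spex}
\newcommand{\dchi}{\delta_\chi}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\eps}{\varepsilon}
\newcommand{\tyo}{\mathsf o}
\newcommand{\tyh}{\mathsf h}
\newcommand{\tyv}{\mathsf v}

\title{Undecidability of extremal problems with a chromatic constraint\\
forbidding a three-chromatic graph}
\author{Claude}
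\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chromatic profile $\dchi(H,k)$ is the threshold for the relative minimum degree above which all large $H$-free graphs are $k$-colorable. The problem of determining it goes back to Erd\H{o}s and Simonovits, and was posed for all $H$ and $k$ by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris. We prove that it has no algorithmic solution. For every fixed $k\ge51$, it is undecidable whether a three-chromatic graph $H$ has $\dchi(H,k)=1/2$ or $\dchi(H,k)\le2/5$, even if deleting two edges makes $H$ bipartite. For the same graphs, it is undecidable whether the constraint $\chi(G)>k$ lowers the maximum spectral radius of an $H$-free graph $G$ by $o(1)$ or by at least $1/12$. In contrast, $\dchi(H,\chi(H)-1)$ can be computed to any precision for every non-bipartite graph $H$.
\end{abstract}

\section{Introduction}

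Graphs in this paper are finite and simple. For a graph $G$, the symbols $e(G)$, $\delta(G)$, $\chi(G)$ and $\rho(G)$ denote its size, minimum degree, chromatic number and adjacency spectral radius. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$, and $G_1\vee G_2$ is the join of $G_1$ and $G_2$. Subgraphs need not be induced. A graph is \emph{$\cF$-free} if it contains no member of the family $\cF$. A graph is \emph{color-critical} if the deletion of some edge lowers its chromatic number.

Let $\ex(n,H)$ and $\spex(n,H)$ be the largest size and the largest spectral radius of an $H$-free graph of order $n$. For $k\ge2$, put
\begin{align*}
 \ex_{k+1}(n,H)&=\max\{e(G):|V(G)|=n,\ H\nsubseteq G,\ \chi(G)>k\},\\
 \spex_{k+1}(n,H)&=\max\{\rho(G):|V(G)|=n,\ H\nsubseteq G,\ \chi(G)>k\}.
\end{align*}
The corresponding parameter for the minimum degree is the \emph{chromatic profile} $\dchi(H,k)$. It is the infimum of the numbers $c>0$ such that, for all sufficiently large $n$, every $H$-free graph $G$ of order $n$ with $\delta(G)\ge cn$ is $k$-colorable.

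Simonovits~\cite{Sim74} described extremal graphs for $\ex_{k+1}(n,H)$ for a class of forbidden graphs that includes the color-critical ones. The spectral problem with $k=2$ was solved for triangles by Lin, Ning and Wu~\cite{LNW}, for books by Liu and Miao~\cite{LM}, and for theta graphs by Fang and Lin~\cite{FL}. Dong, Duan, Sali and Wang~\cite{DDSW} then settled it for every three-chromatic color-critical graph $H$. Their extremal graph lies in one of three families and is read off from $H$ by a finite rule. Forbidden graphs of larger chromatic number are studied in~\cite{LP,OW,WL}. For larger $k$, spectral results are known for odd cycles~\cite{ZLP} and for the triangle with $k=3$~\cite{ZL}.

The minimum degree problem was raised by Erd\H{o}s and Simonovits~\cite{ES} in 1973. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} proved that $\dchi(K_3,2)=2/5$. The profile of the triangle was completed by Brandt and Thomass\'e~\cite{BT}; see Goddard and Lyle~\cite{GL} for larger cliques. Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} determined the chromatic threshold $\lim_{k\to\infty}\dchi(H,k)$ of every graph $H$. It takes only three values for each value of $\chi(H)\ge3$. They posed the determination of $\dchi(H,k)$ for all $H$ and $k$ as an open problem. Illingworth~\cite{Ill} studied an approximate version with $k=\chi(H)-1$. Recently, Ning, Wang and Xue~\cite{NWX} determined $\dchi(H,2)$ for all three-chromatic graphs $H$, and found only finitely many values.

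Thus classifications exist for $k=2$ and in the limit $k\to\infty$. Can the extremal behavior under the constraint $\chi(G)>k$ be read off from $H$ for every $k$? The main theorem shows that it cannot, for any of the three parameters. The obstruction already occurs for graphs that are two edges away from bipartite, whereas the graphs in~\cite{DDSW} are one edge away.

\begin{theorem}\label{thm:main}
Fix $k\ge51$. From a Turing machine $M$ one can compute a graph $H$ with $\chi(H)=3$, which becomes bipartite after the deletion of two edges, such that the following hold.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $M$ halts on the blank tape, then $\dchi(H,k)=1/2$ and
\[
 \spex_{k+1}(n,H)=\spex(n,H)-o(1),\qquad
 \ex_{k+1}(n,H)=\ex(n,H)-o(n).
\]
\item Otherwise $\dchi(H,k)\le2/5$ and, for all sufficiently large $n$,
\[
 \spex_{k+1}(n,H)\le\spex(n,H)-\frac1{12},\qquad
 \ex_{k+1}(n,H)\le\ex(n,H)-\frac n{11}.
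\]
\end{enumerate}
\end{theorem}

In particular, no algorithm approximates $\dchi(H,k)$ with error less than $1/20$. Two edges cannot be replaced by one in this statement, since $\dchi(H,k)\le2/5$ for every three-chromatic color-critical graph $H$~\cite{ES}. The second theorem shows that the first constraint, $\chi(G)\ge\chi(H)$, behaves differently for all chromatic numbers.

\begin{theorem}\label{thm:positive}
There is an algorithm which, given a graph $H$ with $\chi(H)=r+1\ge3$ and a rational $\eps>0$, outputs a rational $a$ with $a\le\dchi(H,r)\le a+\eps$.
\end{theorem}

A three-chromatic graph $H$ that is close to bipartite in our construction can exclude only \emph{bipartite} graphs from a side of a nearly complete bipartite graph. The main work is therefore to make colorability undecidable using bipartite forbidden subgraphs alone. Several ingredients are classical. Computations are written in a grid, as in the domino problem~\cite{Berger}, and logic is simulated by coloring gadgets, as in~\cite{GJS}. Cliques are attached to the edges of a hypergraph in the manner of Tutte's construction~\cite{Descartes}. Prescribing the graphs that may be placed in one side is the idea behind Simonovits's decomposition families~\cite{Sim74}. For an earlier undecidability theorem in extremal graph theory, see Hatami and Norine~\cite{HN}.

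Section~\ref{sec:prelim} contains the tools. Section~\ref{sec:family} constructs the bipartite family in three stages. Section~\ref{sec:proofs} turns this family into a single graph, proves both theorems, and extends the undecidability of the profile to every chromatic number.

\section{Preliminaries}\label{sec:prelim}

We use three known results. The first is a minimum degree stability theorem.

\begin{lemma}[\cite{AS}]\label{lem:AS}
Let $\chi(H)=r+1\ge3$ and $\eps>0$ be fixed. Every $H$-free graph of order $n$ with minimum degree at least $(1-\frac3{3r-1}+\eps)n$ can be made $r$-partite by deleting $o(n^2)$ edges.
\end{lemma}

The second is Erd\H{o}s's theorem on complete partite hypergraphs.

\begin{lemma}[\cite{Erdos64}]\label{lem:box}
Fix positive integers $m,t$ and a real $c>0$. If $|V|=n$ is sufficiently large, then every subset of $V^m$ with at least $cn^m$ elements contains a product of $m$ pairwise disjoint $t$-element sets.
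\end{lemma}

The third is the degree form of the regularity lemma, started from a given partition and combined with the embedding lemma. It is needed only for Theorem~\ref{thm:positive}.

\begin{lemma}[see \cite{KS}]\label{lem:reg}
From a graph $H$, a rational $\eps>0$ and an integer $K$ one can compute $m_0$ with the following property. Let $G$ have sufficiently large order $n$ and $\delta(G)\ge cn$, and let $\mathcal P$ be a partition of $V(G)$ into at most $K$ sets. Then there are disjoint sets $U_1,\dots,U_m$ of equal size, with $m\le m_0$, and a graph $R_0$ on $\{1,\dots,m\}$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item each $U_i$ lies in a member of $\mathcal P$, and these sets cover all but at most $\eps n$ vertices;
\item $\delta(R_0)\ge(c-\eps)m$;
\item for every $H'\subseteq H$ and every homomorphism $\psi:H'\to R_0$, some embedding of $H'$ in $G$ maps each vertex $v$ into $U_{\psi(v)}$.
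\end{enumerate}
\end{lemma}

The next lemma bounds the spectral loss when a suitable vertex is deleted. The argument is Nikiforov's~\cite{Nik}.

\begin{lemma}\label{lem:delete}
Every graph $G$ of order $n\ge2$ and minimum degree $\delta$ has a vertex $u$ with
\[
 \rho(G)-\rho(G-u)\le\frac n{2(n-1)}\sqrt{\frac{\delta}{n-\delta}}.
\]
\end{lemma}

\begin{proof}
Let $x$ be a nonnegative unit eigenvector for $\rho=\rho(G)$, let $x_u$ be its least entry, and let $v$ have degree $\delta$. By Cauchy--Schwarz,
\[
 \rho^2x_u^2\le\rho^2x_v^2\le\delta\sum_{w\in N(v)}x_w^2\le\delta\bigl(1-(n-\delta)x_u^2\bigr).
\]
Since $\rho^2+\delta(n-\delta)\ge2\rho\sqrt{\delta(n-\delta)}$, we get $\rho x_u^2\le\frac12\sqrt{\delta/(n-\delta)}$. Restricting $x$ to $G-u$ gives $\rho(G-u)\ge\rho-\rho x_u^2/(1-x_u^2)$. Finally, $x_u^2\le1/n$.
\end{proof}

We also need an estimate for joins.

\begin{lemma}\label{lem:join}
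Fix $0\le d\le\Delta$. Let $S$ have maximum degree at most $\Delta$ and average degree at most $d$, and let $I$ be edgeless. If $S\vee I$ has order $n$, then $\rho(S\vee I)\le n/2+d/2+O_\Delta(1/n)$.
\end{lemma}

\begin{proof}
We may assume that $\rho=\rho(S\vee I)\ge n/2>2\Delta$. Let $n_1,n_2$ be the orders of $S,I$, and let $\sigma_1,\sigma_2$ be the sums of a Perron vector $x$ over these graphs. For $v\in V(S)$, the eigenvalue equation gives $\sigma_2/\rho\le x_v\le\sigma_2/(\rho-\Delta)$. Summing the eigenvalue equations over $I$ and over $S$, we obtain
\[
 \rho\sigma_2=n_2\sigma_1,\qquad
 \rho\sigma_1\le n_1\sigma_2+\frac{\rho}{\rho-\Delta}\,d\sigma_1.
\]
Hence $\rho\le n^2/(4\rho)+d+O_\Delta(1/n)$, which implies the bound.
\end{proof}

\section{Bipartite forbidden families and colorability}\label{sec:family}

Throughout this section, fix an integer $q\ge50$ and a Turing machine $M$ started on a blank two-way infinite tape. Our aim is the following theorem.

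\begin{theorem}\label{thm:family}
One can compute from $M$ an integer $\Delta$ and a finite family $\cF$ of connected bipartite graphs, each with at least one edge, such that $K_{1,\Delta+1}\in\cF$ and the following holds. Some $\cF$-free graph has chromatic number greater than $q$ if and only if $M$ halts.
\end{theorem}

\subsection{The first stage: circuits}

Let $\Gamma$ be the set of possible contents of a tape cell, that is, a tape symbol possibly accompanied by the state of the head. The next content of a cell is a function $g(u,v,w)$ of the contents $u,v,w$ of its left neighbor, itself and its right neighbor. A halted machine keeps its configuration. We let $g$ read an extra symbol $\#$ as a blank cell.

Put $\Sigma=\Gamma\cup(\Gamma\cup\{\#\})^2$, and choose $f:(\Sigma\cup\{\#\})^2\to\Sigma$ as follows. The value $f(\#,\#)$ is a blank cell carrying the initial state. For all other $u,v\in\Gamma\cup\{\#\}$, let $f(u,v)=(u,v)$. Further, let
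\[
 f((u,v),(v,w))=g(u,v,w),\quad
 f(\#,(\#,w))=g(\#,\#,w),\quad
 f((u,\#),\#)=g(u,\#,\#).
\]
The remaining values are arbitrary. Define an array by $t(i,0)=t(0,j)=\#$ and
\[
 t(i,j)=f\bigl(t(i-1,j),\,t(i,j-1)\bigr)\qquad(i,j\ge1).
\]
By induction, the entries with $i,j\ge1$ and $i+j=2\tau+2$ list the cells $-\tau,\dots,\tau$ at time $\tau$. Thus $M$ halts if and only if some entry is a \emph{halting symbol}, meaning an element of $\Gamma$ that carries the halting state.

The \emph{type} of the point $(i,j)$ is $\tyo$ if $i=j=0$, is $\tyh$ if $j=0<i$, is $\tyv$ if $i=0<j$, and is $t(i,j)$ otherwise.

\begin{definition}
A \emph{gate} is a tuple of distinct objects, called \emph{ports}, together with one of the following finitely many \emph{kinds}. The kind specifies a role and a type for each port.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item A \emph{horizontal gate} has a left input of type $\tyo$ or $\tyh$, and an output of type $\tyh$.
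\item A \emph{vertical gate} has a lower input of type $\tyo$ or $\tyv$, and an output of type $\tyv$.
\item An \emph{interior gate} has a left input of type $\alpha\in\Sigma\cup\{\tyv\}$, a lower input of type $\beta\in\Sigma\cup\{\tyh\}$, and an output of type $f(\alpha,\beta)$. Here $\tyv,\tyh$ are read as $\#$.
\item A \emph{stop gate} has one port of type $\tyo$ and one port whose type is a halting symbol. It has no output.
\end{enumerate}
A coloring of the ports \emph{violates} a stop gate if its two ports have the same color. It violates any other gate if all inputs have one color and the output has a different color.

A \emph{circuit} is a finite family of gates. It is \emph{satisfiable} if some coloring of its ports with $q$ colors violates no gate. It is \emph{legal} if the following hold.
\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item Each port lies in at most three gates, and they give it the same type.
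\item Each port is the output of at most one gate.
\item Suppose that an interior gate has left input $a$ and lower input $b$, that $a$ is the output of a gate with lower input $d$, and that $b$ is the output of a gate with left input $d'$. Then $d=d'$.
\end{enumerate}
\end{definition}

Deleting gates preserves legality. The next lemma relates circuits to the machine.

\begin{lemma}\label{lem:circuit}
There is an unsatisfiable legal circuit if and only if $M$ halts.
\end{lemma}

\begin{proof}
Suppose that $t(i_0,j_0)$ is a halting symbol. Take the points of $\{0,\dots,i_0\}\times\{0,\dots,j_0\}$ as ports, with their types. Make each $(i,j)\ne(0,0)$ the output of a gate with left input $(i-1,j)$ if $i>0$ and lower input $(i,j-1)$ if $j>0$. Add a stop gate on $(0,0)$ and $(i_0,j_0)$. This circuit is legal. The other gates force all ports to have the same color, which violates the stop gate.

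Now suppose that $M$ does not halt, and consider a legal circuit. Define the \emph{derived} ports inductively: ports of type $\tyo$ are derived, and so is the output of a gate all of whose inputs are derived. We assign to each derived port a position $(i,j)$ of the same type, in such a way that the left and lower inputs of the gate producing it, when they exist, have positions $(i-1,j)$ and $(i,j-1)$. By (C2), there is at most one such gate.

Ports of type $\tyo$ are never outputs and receive position $(0,0)$. The inductive step is immediate for horizontal and vertical gates. Consider an interior gate with derived inputs $a,b$. By its type, the left input $a$ was derived through a vertical or interior gate, which has a lower input $d$. Similarly, $b$ was derived through a gate with a left input, and this input is $d$ by (C3). If $d$ has position $(i-1,j-1)$, then $a,b$ have positions $(i-1,j),(i,j-1)$. The output therefore has type $t(i,j)$ and receives position $(i,j)$.

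It follows that no derived port has a halting type. Give the derived ports color $1$ and all other ports color $2$. No stop gate is violated. If all inputs of another gate have color $1$, then its output is derived. If they all have color $2$, then its output is not derived, by (C2). Hence the circuit is satisfiable.
\end{proof}

\subsection{The second stage: hypergraphs}

An \emph{$8$-graph} is an $8$-uniform hypergraph. A coloring is \emph{proper} if no edge is monochromatic. We replace each gate by a minimal $8$-graph whose kind can be recognized from its degrees.

\begin{lemma}\label{lem:gadget}
One can compute an integer $D_0\ge q$ and, for each kind $\kappa$, an $8$-graph $A_\kappa$ without isolated vertices that contains the ports of the gate, such that:
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item a $q$-coloring of the ports extends to a proper $q$-coloring of $A_\kappa$ if and only if it does not violate the gate;
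\item after the deletion of any edge, every $q$-coloring of the ports extends;
\item non-port vertices have degree at most $D_0$, while the degrees of the ports exceed $D_0$ and are pairwise distinct over all ports of all kinds.
\end{enumerate}
\end{lemma}

\begin{proof}
We first build a graph. For each port $p$, take a new vertex $p'$. For a stop gate, join the two new vertices. For any other gate, add a clique $K_{q-1}$ and join all of it to the vertex $p'$ of the output. Join each clique vertex to the vertex $p'$ of exactly one input, using every input. By Hall's theorem, a coloring of the vertices $p'$ fails to extend precisely when all clique vertices have the same list of $q-2$ available colors. This happens precisely when the gate is violated.

For each port $p$, let $W_p$ be the $(q-2)$th power of a cycle of length $m_p(q-1)+1$, where $m_p\ge2$ is chosen below. This graph is not $(q-1)$-colorable, but it becomes so when any vertex is deleted. Identify one vertex of $W_p$ with $p'$, and join $p$ to all other vertices of $W_p$. The colors of $p,p'$ extend over $W_p$ if and only if they are equal. If an edge $pw$ is deleted, then any two distinct colors on $p,p'$ also extend, by giving $w$ the color of $p$.

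The resulting graph satisfies (A1), and its non-port vertices have degree at most $3q$. A violation can be removed by changing the color of any one port. Consequently, violating colorings extend once any edge at a port is deleted.

Next, take an edge-minimal non-$q$-colorable subhypergraph of the complete $8$-graph on $7q+1$ vertices. Replace one edge $\{u,z_1,\dots,z_7\}$ by $\{v,z_1,\dots,z_7\}$, where $v$ is new, and call the result $Z$. The removed edge is monochromatic in every proper $q$-coloring of the remaining old edges, and such a coloring exists. Thus colors of $u,v$ extend to $Z$ if and only if they differ. Replace each edge of our graph by a separate copy of $Z$ with $u,v$ as its ends. This preserves (A1), and non-port vertices have degree at most $D_0=3q|E(Z)|$.

The violating colorings form a single orbit under permutations of the colors. Delete edges for as long as these colorings fail to extend, and discard isolated vertices. The result $A_\kappa$ satisfies (A1) and (A2). Each port $p$ still lies in an edge of each of the $|V(W_p)|-1$ copies of $Z$ at $p$. Otherwise that copy would impose no condition on its ends, and violating colorings would extend. Hence the degree of $p$ lies between $|V(W_p)|-1$ and $|V(W_p)|\,|E(Z)|$. Choose the numbers $m_p$ so that all these intervals are disjoint and lie above $D_0$.
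\end{proof}

For a circuit $\cC$, let $T(\cC)$ be the $8$-graph obtained by placing a copy of $A_\kappa$, called a \emph{gadget}, on each gate of kind $\kappa$. Different gadgets share only ports. By (A1), $T(\cC)$ is $q$-colorable if and only if $\cC$ is satisfiable.

Let $b$ be the largest number of edges of a gadget. We measure the distance between edges of a hypergraph in the graph where intersecting edges are adjacent. The \emph{ball} around an edge $e$ is the hypergraph formed by the edges at distance at most $2b$ from $e$. The next lemma recovers a whole circuit from such balls.

\begin{lemma}\label{lem:local}
Let $T$ be an $8$-graph that is not $q$-colorable. If each ball of $T$ embeds in $T(\cC)$ for some legal circuit $\cC$, then $M$ halts.
\end{lemma}

\begin{proof}
We may assume that $T$ is edge-minimal and has no isolated vertices. Partition its edges into \emph{blocks}, the classes of the equivalence relation generated by sharing a vertex of degree at most $D_0$.

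\begin{claim}\label{cl:block}
Let $\varphi$ embed the ball around $e$ in $T(\cC)$, and let $e'$ be at distance at most $b$ from $e$. Then $\varphi$ maps the block of $e'$ isomorphically onto a gadget. The vertices of this block that map to ports are exactly those with degree greater than $D_0$ in $T$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $A$ be the gadget containing $\varphi(e')$. Call a vertex \emph{inner} if $\varphi$ maps it to a non-port vertex of $A$. Let $B$ be the set of edges of the ball that can be reached from $e'$ through inner vertices. Then $\varphi(B)\subseteq E(A)$, so $|B|\le b$. Every edge of $T$ meeting an edge of $B$ therefore lies in the ball. In particular, an inner vertex of $B$ lies in no edge outside $B$.

Suppose that $\varphi(B)\ne E(A)$. By minimality, $T-B$ has a proper $q$-coloring. By (A2), the inner vertices of $B$ can be recolored so that no edge of $B$ is monochromatic. This gives a proper $q$-coloring of $T$, a contradiction. Hence $\varphi(B)=E(A)$. By (A3), the inner vertices of $B$ have degree at most $D_0$ in $T$, and its other vertices have larger degree. Thus $B$ is the block of $e'$.
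\end{proof}

By the claim with $e'=e$, every block is a copy of a gadget, and different blocks share only ports. By (A3), the degrees within a block determine its kind and the roles of its ports. So $T=T(\cC')$ for an unsatisfiable circuit $\cC'$.

A failure of (C1), (C2) or (C3) in $\cC'$ is witnessed by gates that all share a port with one of them. Choose an edge $e$ in the gadget of that gate. Each of the gates has an edge at distance at most $b$ from $e$. By Claim~\ref{cl:block} and (A3), an embedding of the ball around $e$ sends them to distinct gates of the same kinds, preserves the roles, and is injective on their ports. It therefore transfers the failure to a legal circuit, which is impossible. Thus $\cC'$ is legal, and Lemma~\ref{lem:circuit} applies.
\end{proof}

\subsection{The third stage: bipartite subgraphs}

Put $\mu=\lceil q/8\rceil$ and $\ell=\lfloor q/2\rfloor+1$. For $q\ge50$ we have
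\begin{equation}\label{eq:mu}
 7\mu<q,\qquad q-3\mu-3\ge\ell.
\end{equation}
Both follow from $\mu\le(q+7)/8$ when $q\ge53$, and from $\mu=7$ when $50\le q\le52$.

\begin{definition}
An \emph{expansion} of an $8$-graph $T$ is a graph built as follows. The vertices of $T$ form an independent set and are called \emph{terminals}. For each edge $e$, add a clique of $q$ new vertices, called a \emph{cell}. Join each vertex of this cell to exactly one vertex of $e$, so that each vertex of $e$ has between $1$ and $\mu$ neighbors in the cell.
\end{definition}

By Hall's theorem, a $q$-coloring of the terminals extends over the cell of $e$ if and only if $e$ is not monochromatic. Hence an expansion of $T$ is $q$-colorable if and only if $T$ is. Expansions also have the following properties.
\begin{enumerate}[label=(E\arabic*),leftmargin=*]
\item Two vertices with more than $\mu$ common neighbors lie in the same cell.
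\item Each vertex of a cell has exactly one neighbor outside it, and this neighbor is a terminal. So $|N[u]\cup N[v]|\le q+2$ for vertices $u,v$ of the same cell.
\item Every complete bipartite subgraph with more than $\mu$ vertices on each side lies in one cell.
\end{enumerate}
For (E1), note that two terminals have no common neighbor, a terminal and a cell vertex have at most $\mu$, and vertices of different cells have at most one. Property (E3) follows from (E1) and (E2).

Call a graph \emph{standard} if it is an expansion of $T(\cC)$ for a legal circuit $\cC$. Let $\Delta$ be $3\mu$ times the largest degree in a gadget. By (C1), standard graphs have maximum degree at most $\Delta$. Put $N=(q+8)(8\Delta+1)^{2b}$, and define
\[
 \cF=\left\{F:
 \begin{array}{l}
 F\text{ is connected and bipartite, }2\le|V(F)|\le N,\\
 \text{and no standard graph contains }F
 \end{array}\right\}.
\]
Then $K_{1,\Delta+1}\in\cF$. A connected subgraph of a standard graph with between $2$ and $N$ vertices meets at most $N$ cells, so it survives the deletion of all but $N$ gates. Hence $\cF$ can be computed by a finite search.

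The following lemma shows that bipartite subgraphs suffice to recognize the cells. This is where we use that each cell has many terminals.

\begin{lemma}\label{lem:recognize}
Let $S$ be an $\cF$-free graph with $\delta(S)\ge q$. Then $S$ is an expansion of an $8$-graph, possibly with repeated edges, each ball of which embeds in $T(\cC)$ for some legal circuit $\cC$ once repetitions are removed.
\end{lemma}

\begin{proof}
The maximum degree of $S$ is at most $\Delta$. Every connected bipartite subgraph of $S$ with at most $N$ vertices embeds in a standard graph. All subgraphs chosen below are of this form, and $\varphi$ denotes such an embedding. Call two vertices of $S$ \emph{twins} if they have more than $\mu$ common neighbors.

\begin{claim}\label{cl:twins}
Twins are adjacent, have degree $q$, and have at least $q-2$ common neighbors. The vertices that have a twin are partitioned into cliques, called \emph{classes}, such that two vertices are twins exactly when they lie in the same class.
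\end{claim}

\begin{proof}[Proof of the claim]
For twins $u,v$, embed the graph formed by all edges between $\{u,v\}$ and the other vertices. By (E1), $\varphi(u)$ and $\varphi(v)$ lie in the same cell. So $u$ has at most $q-1$ neighbors other than $v$, and conversely. Since $\delta(S)\ge q$, the two vertices are adjacent and have degree $q$. By (E2), $|N[u]\cup N[v]|\le q+2$, so they have at least $q-2$ common neighbors, and $|N[u]\setminus N[v]|\le1$. Two distinct twins of $v$ thus have at least $q-3>\mu$ common neighbors, and are twins of each other.
\end{proof}

A vertex outside a class $X$ has at most $\mu$ neighbors in $X$. Indeed, if it had $\mu+1$, it would be a twin of any further vertex of $X$.

\begin{claim}\label{cl:size}
Every class has exactly $q$ vertices, and no edge joins two classes.
\end{claim}

\begin{proof}[Proof of the claim]
Let $u,v$ lie in a class $X$, and put $W=N(u)\cap N(v)$. Suppose that there are two vertices $w,w'\in W\setminus X$. Neither is a twin of $u$, so each has at most $\mu$ neighbors in $W$, and hence at least $q-\mu-2\ge3$ neighbors outside $W\cup\{u,v\}$. Embed the graph formed by the edges between $\{u,v\}$ and $W$, together with three such edges at each of $w,w'$. The images of $u,v$ lie in a cell $Q$, and at most one vertex of $W$ is mapped outside $Q$. We may assume that $\varphi(w)\in Q$. Since $|W|\ge q-2$, at least $q-1$ vertices of $Q$ lie in $\varphi(W\cup\{u,v\})$. So $\varphi(w)$ has at most two neighbors outside this set, a contradiction. Therefore $|X|\ge q-1$.

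Split $X$ into sets $A,B$, each with more than $\mu$ vertices, and let $K[A,B]$ be the complete bipartite graph between them. By (E3), $|X|\le q$. Suppose that $|X|=q-1$. Each vertex of $B$ then has two neighbors outside $X$. Embed $K[A,B]$ together with all edges from $B$ to $V(S)\setminus X$. The set $X$ is mapped onto all but one vertex $y$ of a cell. By (E2), every vertex of $B$ has a neighbor outside $X$ that is mapped to $y$. This single neighbor is adjacent to all of $B$, although $|B|>\mu$. Hence $|X|=q$.

Finally, suppose that an edge joins two classes. Embed this edge together with a graph $K[A,B]$ on each class. The classes are mapped onto two different cells joined by an edge, contrary to (E2).
\end{proof}

\begin{claim}\label{cl:independent}
The vertices outside the classes form an independent set.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $z,z'$ are adjacent and have no twins. Choose $w\in N(z)\setminus\{z'\}$. As $z'$ has at most $\mu$ neighbors in any class, there is a vertex $w'\in N(z')\setminus\{z,w\}$ that is not a twin of $w$. No two vertices of the path $wzz'w'$ are twins. By~\eqref{eq:mu}, each of them has at least $\ell$ neighbors outside the path that are adjacent to no other vertex of the path.

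Embed the tree formed by the path and $\ell$ such leaves at each of its vertices. Terminals are independent, so one of $z,z'$ is mapped into a cell. One of its two neighbors on the path is mapped into the same cell. These two vertices and their leaves give $2+2\ell>q+2$ vertices, contrary to (E2).
\end{proof}

Each vertex of a class $X$ now has exactly one neighbor outside $X$, and this neighbor belongs to no class. Since $7\mu<q$, the class has at least eight outside neighbors. Suppose that it has nine. Choose the split $X=A\cup B$, with both sides larger than $\mu$, so that each of the nine has a neighbor in $B$. Embedding $K[A,B]$ with these nine edges gives a cell with nine terminals, which is impossible.

Thus $S$ is an expansion of an $8$-graph $T$, with the classes as cells. Remove repeated edges from $T$. Its maximum degree is at most $\Delta$, so a ball has at most $(8\Delta+1)^{2b}$ edges. For each edge of the ball, take a graph $K[A,B]$ on a corresponding class, with one edge from each of its eight terminals to $B$. The union of these graphs is connected and has at most $N$ vertices. It is bipartite, with the sets $B$ on one side and the sets $A$ and the terminals on the other. An embedding in a standard graph maps each class onto a cell, and its eight terminals onto the terminals of that cell. This embeds the ball in some $T(\cC)$ with $\cC$ legal.
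\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:family}]
If $M$ halts, take the unsatisfiable legal circuit $\cC$ from Lemma~\ref{lem:circuit}. An expansion of $T(\cC)$ is $\cF$-free and not $q$-colorable.

Conversely, suppose that some $\cF$-free graph is not $q$-colorable, and let $S$ be a minimal such graph. Then $\delta(S)\ge q$. The $8$-graph given by Lemma~\ref{lem:recognize} is not $q$-colorable, with or without its repeated edges. By Lemma~\ref{lem:local}, $M$ halts.
\end{proof}

\section{Proofs of the main theorems and an application}\label{sec:proofs}

Let $\cF$ and $\Delta$ be given by Theorem~\ref{thm:family}. We combine the members of $\cF$ into one graph.

\begin{definition}\label{def:H}
List the members of $\cF$ as $F_1,\dots,F_m$, repeating one if necessary to make $m$ even. Let $(L_i,R_i)$ be the bipartition of $F_i$. Start with disjoint copies of these graphs and with independent sets $C_0,\dots,C_m$ of size $2\Delta+1$. To \emph{attach} a vertex $x$ to $C_j$ means to add a new independent set $B_x$ of size $\Delta+1$ and join it completely to $C_j\cup\{x\}$.

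For $1\le i\le m$, attach every vertex of $L_i$ to $C_{i-1}$ and every vertex of $R_i$ to $C_i$. Add two edges $uu'$ and $vv'$ on four new vertices. Attach $u$ to $C_0$ and $u'$ to $C_m$. Join $v$ to all of $C_0$ and $v'$ to all of $C_m$. The resulting graph is $H$.
\end{definition}

Given $s_0,\dots,s_m\in\{1,2\}$, assign color $s_j$ to $C_j$ and to the vertices attached to it. Give the opposite color to the sets $B_x$ joined to $C_j$. Give $v$ and $v'$ the colors opposite to $s_0$ and $s_m$, respectively. The monochromatic edges are exactly the following:
\begin{enumerate}[label=(H\arabic*),leftmargin=*]
\item the edges of $F_i$, for each $i$ with $s_{i-1}=s_i$;
\item the edges $uu'$ and $vv'$, in different colors, if $s_0=s_m$.
\end{enumerate}
Since $m$ is even, at least one of these $m+1$ equalities holds, and each can be made the only one that holds. Any proper $2$-coloring of $H$ would have the above form, so $H$ is not bipartite. On the other hand, $H-uu'-vv'$ is bipartite. Giving $u$ and $v$ a third color shows that $\chi(H)=3$.

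The next lemma describes the $H$-free graphs of large minimum degree.

\begin{lemma}\label{lem:transfer}
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item If $S$ is $\cF$-free and $I$ is edgeless, then $S\vee I$ is $H$-free.
\item Fix $\eps>0$. If $G$ is $H$-free, has sufficiently large order $n$, and satisfies $\delta(G)\ge(2/5+\eps)n$, then $V(G)$ can be partitioned into an independent set and a set inducing an $\cF$-free graph.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$. Consider a copy of $H$ in $S\vee I$, and number the two sides $1$ and $2$. Each $C_j$ has at least $\Delta+1$ vertices in some side $s_j$. Degrees within a side are at most $\Delta$, so every vertex joined to all of $C_j$ lies in the other side. This locates $v$, $v'$ and the sets $B_x$. For the same reason, every vertex attached to $C_j$ lies in side $s_j$. By (H1) and (H2), either some $F_i$ lies within one side, or both sides contain an edge. Neither is possible.

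$(ii)$. Let $V_1,V_2$ be a maximum cut. Every vertex has at least $(1/5+\eps/2)n$ neighbors in the opposite side. By Lemma~\ref{lem:AS}, there are $o(n^2)$ edges within the sides. So all but $o(n)$ vertices are \emph{typical}, in the sense that they have at least $2n/5$ neighbors in the opposite side. Both sides contain typical vertices, and hence $2n/5\le|V_1|,|V_2|\le3n/5$. A typical vertex and any other vertex of its side therefore have at least $\eps n/2$ common neighbors.

Suppose that $G[V_1]$ contains $F_i$, on a vertex set $X$. Consider the tuples $(c,c',(z_x)_{x\in X})$ of vertices outside $X$ in which $c\in V_1$ is typical, $c'\in N(c)$, and $z_x\in N(c)\cap N(x)$. There are $\Omega(n^{|X|+2})$ of them. Lemma~\ref{lem:box} gives disjoint sets $Y,Y',Z_x$ of size $|V(H)|$ outside $X$, such that $Y$ is complete to $Y'$ and each $Z_x$ is complete to $Y\cup\{x\}$. Embed $B_x$ in $Z_x$ for $x\in X$. By (H1), the rest of $H$ is bipartite with $C_{i-1}$ and $C_i$ on the same side. Embed that side in $Y$ and the other in $Y'$. This gives a copy of $H$, a contradiction.

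Thus $G[V_1]$, and likewise $G[V_2]$, is $\cF$-free. Degrees within the sides are then at most $\Delta$, so all vertices are typical. Suppose that $V_1$ contains an edge $uu'$ and $V_2$ contains an edge $vv'$. The vertices $v,v'$ have at least $n/5$ common neighbors in $V_1$. Repeat the preceding argument with $X=\{u,u'\}$, choosing $c$ among these common neighbors and avoiding $v,v'$ in all coordinates. Now $Y$ is also complete to $\{v,v'\}$. By (H2), we can embed $H$ with $C_0,C_m\subseteq Y$, a contradiction. So one side is independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $q=k-1$, and let $H$ be the graph in Definition~\ref{def:H}. Let $d\le\Delta$ be the supremum of the average degrees of $\cF$-free graphs. We first show that
\begin{equation}\label{eq:asymptotics}
 \spex(n,H)=\frac n2+\frac d2+o(1),\qquad
 \ex(n,H)=\frac{n^2}4+\frac{dn}4+o(n).
\end{equation}

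The members of $\cF$ are connected, so disjoint unions of $\cF$-free graphs are $\cF$-free. Fix $\eta>0$ and an $\cF$-free graph of average degree at least $d-\eta$. Form a graph $S$ of order $\lfloor n/2\rfloor$ from disjoint copies of it and $O(1)$ isolated vertices, and let $I$ be edgeless of order $\lceil n/2\rceil$. By Lemma~\ref{lem:transfer}(i), $S\vee I$ is $H$-free, and
\begin{equation}\label{eq:lower}
 e(S\vee I)\ge\frac{n^2}4+\frac{(d-\eta)n}4-O(1).
\end{equation}
Since $\rho(G)\ge2e(G)/n$ for every graph $G$ of order $n$, this proves both lower bounds, and it remains to prove the spectral upper bound.

Let $G$ be $H$-free of large order $n$. If $\delta(G)\ge0.405n$, then Lemmas~\ref{lem:transfer}(ii) and~\ref{lem:join} give $\rho(G)\le n/2+d/2+o(1)$. If $\delta(G)<0.405n$, then Lemma~\ref{lem:delete} and $\frac12\sqrt{0.405/0.595}<0.4126$ give
\begin{equation}\label{eq:step}
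 \rho(G)\le\spex(n-1,H)+0.413.
\end{equation}
Hence $\xi_n=\spex(n,H)-n/2$ satisfies $\xi_n\le\max\{d/2+o(1),\ \xi_{n-1}-0.087\}$. It follows that $\limsup\xi_n\le d/2$, which proves~\eqref{eq:asymptotics}.

\medskip
\noindent\emph{Case 1: $M$ halts.}
Theorem~\ref{thm:family} gives an $\cF$-free graph $S_0$ with $\chi(S_0)\ge k$. Include one copy of $S_0$ in the graph $S$ above. Then~\eqref{eq:lower} still holds, $\chi(S\vee I)>k$, and $\delta(S\vee I)\ge\lfloor n/2\rfloor$. As $\eta$ is arbitrary, \eqref{eq:asymptotics} gives the assertions about $\spex_{k+1}$ and $\ex_{k+1}$. We also get $\dchi(H,k)\ge1/2$, and the reverse inequality follows from the edge bound in~\eqref{eq:asymptotics}.

\medskip
\noindent\emph{Case 2: $M$ does not halt.}
Every $\cF$-free graph is now $(k-1)$-colorable. By Lemma~\ref{lem:transfer}(ii), $\dchi(H,k)\le2/5$. Let $G$ be $H$-free of large order $n$ with $\chi(G)>k$. Then $\delta(G)<0.405n$. By~\eqref{eq:step} and~\eqref{eq:asymptotics},
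\[
 \rho(G)\le\spex(n,H)-0.087+o(1)\le\spex(n,H)-\frac1{12}.
\]
Deleting a vertex of minimum degree gives
\[
 e(G)\le\ex(n-1,H)+0.405n=\ex(n,H)-0.095n+o(n)\le\ex(n,H)-\frac n{11}.\qedhere
\]
\end{proof}

We next extend the undecidability of the profile to every chromatic number.

\begin{corollary}\label{cor:general}
Fix $r\ge2$ and $k\ge r+49$. It is undecidable whether a given graph $H'$ with $\chi(H')=r+1$ satisfies $\dchi(H',k)=1-1/r$.
\end{corollary}

\begin{proof}
Take $q=k-r+1$. Let $H'$ be the join of the graph $H$ in Definition~\ref{def:H} with $r-2$ independent sets of size $r\Delta+1$. By the Erd\H{o}s--Stone theorem, $\dchi(H',k)\le1-1/r$.

Suppose that $M$ halts. Place an $\cF$-free graph with chromatic number greater than $q$ in one part of a large balanced complete $r$-partite graph. The result has chromatic number greater than $k$. In a copy of $H'$, each of the $r-2$ added sets has $\Delta+1$ vertices in some part, and every vertex of the copy outside that set avoids this part. Thus $H$ lies in two parts, contrary to Lemma~\ref{lem:transfer}(i). Hence $\dchi(H',k)=1-1/r$.

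Suppose that $M$ does not halt. Put $h=|V(H')|$ and $\gamma=1/(16r^2h)$. Let $G$ be $H'$-free of large order $n$ with $\delta(G)\ge(1-1/r-\gamma)n$, and take a maximum $r$-cut. By Lemma~\ref{lem:AS}, all but $o(n)$ vertices have at most $\gamma n$ neighbors in their own part. Call these vertices \emph{typical}. All part sizes therefore lie between $(1/r-2r\gamma)n$ and $(1/r+2\gamma)n$. A typical vertex has at most $4r\gamma n=n/(4rh)$ non-neighbors outside its part. By maximality of the cut, every vertex has at least $\frac12(1/r-(4r+1)\gamma)n\ge n/(3r)$ neighbors in each other part.

Consequently, any at most $h$ vertices outside a given part, all but at most one of them typical, have $n/(12r)-o(n)$ or more typical common neighbors in that part. By (H1) and greedy embedding, no part contains a member of $\cF$ with at most one non-typical vertex. Applying this to $K_{1,\Delta+1}$ shows that every vertex has $o(n)$ neighbors in its own part, and so is typical. Thus all parts are $\cF$-free. By (H2) and greedy embedding, at most one part contains an edge. Hence $\chi(G)\le q+r-1=k$, and $\dchi(H',k)\le1-1/r-\gamma$.
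\end{proof}

We turn to Theorem~\ref{thm:positive}. The reason for the different behavior is that, in dense graphs, failure of $r$-colorability has a certificate of bounded size.

\begin{lemma}\label{lem:certificate}
Let $r\ge2$, $\eps>0$ and $K=\lceil\eps^{1-r}\rceil$. If $G$ has order $n$, $\delta(G)\ge(1-\frac1{r-1}+\eps)n$ and $\chi(G)>r$, then $\chi(G[X])>r$ for some set $X$ of at most $4rK^3$ vertices.
\end{lemma}

\begin{proof}
Every clique with between $1$ and $r-1$ vertices has at least $\eps n$ common neighbors. So each neighborhood contains at least $(\eps n)^{r-1}$ ordered copies of $K_{r-1}$. Form an auxiliary graph in which two vertices are adjacent if their neighborhoods share a copy of $K_{r-1}$. Its independence number is at most $K$. It therefore has at most $K$ components, and its shortest paths have at most $2K$ vertices. Fix a root in each component.

For each pair of components, not necessarily distinct, that is joined by an edge of $G$, choose one such edge. Connect both ends to their roots by shortest auxiliary paths. Let $X$ consist of these paths and one shared $K_{r-1}$ for each of their edges. Then $|X|\le4rK^3$. In a proper $r$-coloring of $G[X]$, each of the paths is monochromatic. Giving every component the color of its root would then properly color $G$.
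\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:positive}]
Here $H$ is an arbitrary graph with $\chi(H)=r+1$. A \emph{template} is a graph $R$ with a nonempty set $Y\subseteq V(R)$. Let $R(t)$ be obtained by replacing each vertex of $Y$ by $t$ pairwise nonadjacent copies. Call the template \emph{admissible} if $\chi(R)>r$ and $R(|V(H)|)$ is $H$-free. Its \emph{value} is $\min_{v\in V(R)}|N(v)\cap Y|/|Y|$. For an admissible template, all graphs $R(t)$ are $H$-free and not $r$-colorable. Hence its value is at most $\dchi(H,r)$.

We also have $\dchi(H,r)\ge1-1/(r-1)$. To see this, place a graph with chromatic number greater than $r$ and girth greater than $|V(H)|$, which exists by~\cite{Erdos59}, in one part of a large balanced complete $(r-1)$-partite graph. Every subgraph on $|V(H)|$ vertices is $r$-colorable, so the result is $H$-free.

Put $L=4r\lceil\eps^{1-r}\rceil^3$, and take $m_0$ from Lemma~\ref{lem:reg} applied to $H$, $\eps/2$ and $2^L+1$. The algorithm outputs the maximum $a$ of $1-1/(r-1)$ and the values of all admissible templates with at most $L+m_0$ vertices. Then $a\le\dchi(H,r)$.

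Suppose that $\dchi(H,r)>a+\eps$. There are arbitrarily large $H$-free graphs $G$ with $\chi(G)>r$ and $\delta(G)\ge(a+\eps)n$, where $n=|V(G)|$. Take $X$ from Lemma~\ref{lem:certificate}. Apply Lemma~\ref{lem:reg} to the partition consisting of $X$ and the classes of vertices outside $X$ with equal neighborhoods in $X$. For large $n$, the sets $U_i$ avoid $X$.

Form $R$ from the disjoint union of $G[X]$ and $R_0$ by joining $x\in X$ to $i$ whenever $x$ is complete to $U_i$. Let $Y=V(R_0)$. By Lemma~\ref{lem:reg}(iii), a copy of $H$ in some $R(t)$ would give one in $G$, so this template is admissible. By parts (i) and (ii) of that lemma, its value is at least $a+\eps/2$. This contradicts the definition of $a$.
\end{proof}

\begin{remark}
We have not tried to minimize the constant $51$. For three-chromatic $H$, the computability of $\dchi(H,k)$ with $3\le k\le50$ is not decided here. Nor do we decide whether $\dchi(H,k)$ is computable for all $k$ when $H$ is restricted to color-critical graphs.
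\end{remark}

\end{document}
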